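# A one-edge gadget for the inapproximability of sliding-window temporal vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akrida, Mertzios, Spirakis and Zamaraev proved that temporal vertex cover with windows of length 2 has no polynomial-time approximation scheme (PTAS) unless P = NP. Their result holds even when the underlying graph has maximum degree 3 and every snapshot component is an induced subgraph of a fixed 7-vertex tree. We prove it by one short reduction whose only gadget is a single edge. The proof also gives a stronger theorem: all snapshot components are paths on two or four vertices. The bound four is optimal unless P = NP.

## 1. Introduction

A *temporal graph* is a graph $G$ in which each edge is *active* at a nonempty set of times in $\{1,\dots,T\}$. We call $G$ the *underlying graph* and $T$ the *lifetime*. The *snapshot* $G_t$ consists of all vertices and the edges active at time $t$.

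In the problem **2-TVC**, a *window* is a pair $\{t,t+1\}$ with $1\le t<T$. A pair $(x,t)$ *covers* an edge $e$ if $x$ is an end of $e$ and $e$ is active at time $t$. A *solution* is a set $S$ of vertex–time pairs such that, whenever an edge is active during a window $W$, it is covered by some $(x,t)\in S$ with $t\in W$. The goal is to minimise $|S|$. The problem $\Delta$-TVC is defined in the same way, with windows of $\Delta$ consecutive times.

Write $P_k$ for the path on $k$ vertices. Let $\Psi$ be the 7-vertex tree obtained by subdividing each edge of $K_{1,3}$ once.

### Previous results

The paper that introduced these problems proves several algorithmic and hardness results. Our subject is the one it calls its "main result" [1, Section 5, Theorem 10]. We include the degree bound stated in that paper's introduction.

**Theorem A (Akrida, Mertzios, Spirakis and Zamaraev).** *Unless P = NP, 2-TVC has no PTAS, even if the underlying graph has maximum degree at most 3 and every component of every snapshot is an induced subgraph of $\Psi$.*

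Their proof composes two reductions.

1. The first shows that Vertex Cover has no PTAS on cubic graphs with every edge subdivided four times. It uses a formula for the effect of subdivision on the optimum, and a procedure that repairs a cover edge by edge.
2. The second distributes the subdivided graph over two snapshots and checks three types of edges separately.

Hamm, Klobas, Mertzios and Spirakis [4] later proved that $\Delta$-TVC is NP-hard on underlying paths and cycles for every $\Delta\ge2$. They use a reduction with several gadgets from planar monotone rectilinear 3SAT. This answered Problem 1 of [1], which asks about snapshots of maximum degree 2. It does not imply Theorem A, since they also give a PTAS for those instances. I know of no other published proof of Theorem A.

### What is new

**Theorem 1.** *Unless P = NP, 2-TVC has no PTAS, even if the underlying graph has maximum degree 3, the lifetime is 9, and every component of every snapshot is $P_2$ or $P_4$.*

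Both $P_2$ and $P_4$ are induced subgraphs of $\Psi$, so Theorem 1 implies Theorem A. It also lowers the component size from 7 to 4 and the snapshot degree from 3 to 2. In particular, it answers Problem 1 of [1] with inapproximability in addition to NP-hardness. To my knowledge, these strengthenings are new.

The whole proof is Section 2. It consists of one construction and one count, with no intermediate graph class, subdivision formula or repair procedure. Its only outside ingredient is the classical theorem from which [1] also starts.

**Fact (Alimonti and Kann [2]).** *Unless P = NP, Minimum Vertex Cover has no PTAS on cubic graphs.*

Section 3 contains complements that the proof does not need. One shows that the component size four is optimal. Another recovers lifetime 2, which the instances of [1] have although Theorem A does not assert it.

**Credit for ideas.** Replacing a vertex by an alternating structure goes back to classical degree reductions for Vertex Cover [3]. The two alternating ways to cover an edge over consecutive times serve as a wire in [4]. An edge colouring of a cubic graph is used to assign times in the hardness proof for temporal matching in [5].

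## 2. Proof of Theorem 1

An edge active at all times $1,\dots,9$ can be covered at the four even times. Using any odd time costs one more, and for that price we can use all five odd times. This extra unit will be the cost of putting a vertex into a vertex cover.

**Construction.** Let $H$ be a cubic graph with $n$ vertices and minimum vertex cover size $\tau$. Each edge of $H$ meets four others. We can therefore greedily colour the edges with the five colours $1,3,5,7,9$ so that adjacent edges have different colours.

- Replace each vertex $v$ by an edge $e_v=v'v''$, active at all times $1,\dots,9$.
- Reattach two of the three edges of $H$ at $v$ to $v'$, and the third to $v''$. Call the reattached edges *links*. Each link is active only at the time given by its colour.

The underlying graph has maximum degree 3. At any time, each $e_v$ meets at most one active link. Hence every snapshot component is either a single edge $e_v$, or a $P_4$ made of two such edges and a link.

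**Claim 1.** *There is a solution of size $4n+\tau$.*

Let $C$ be a minimum vertex cover of $H$. For $v\notin C$, select an end of $e_v$ at each of the times $2,4,6,8$. For $v\in C$, select an end of $e_v$ at each of the times $1,3,5,7,9$, taking the end on the active link if there is one. This uses $4n+\tau$ pairs.

Every window contains an odd and an even time, so each $e_v$ is covered in every window. Since $C$ is a vertex cover, each link is covered at its only active time. This proves Claim 1.

**Claim 2.** *From any solution $S$ we can read off a vertex cover $C$ of $H$ with $|C|\le |S|-4n$.*

Let $A_v$ be the set of times at which $S$ selects an end of $e_v$, and put
$$C=\{v : A_v \text{ contains an odd time}\}.$$
Each link must be covered, and it is active only at an odd time. So $C$ is a vertex cover of $H$.

For any odd $t\in\{1,\dots,9\}$, the other eight times split into four disjoint windows. Each of these windows meets $A_v$, because $e_v$ is always active. Thus $|A_v\setminus\{t\}|\ge4$. It follows that $|A_v|\ge4$ for all $v$, and $|A_v|\ge5$ for $v\in C$. Therefore
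$$|S|\ \ge\ \sum_v|A_v|\ \ge\ 4n+|C|,$$
which proves Claim 2.

**Conclusion.** The graph $H$ has $3n/2$ edges and each vertex covers three of them, so $n\le2\tau$. By the two claims, a $(1+\varepsilon)$-approximate solution gives, in polynomial time, a vertex cover of $H$ of size at most
$$(1+\varepsilon)(4n+\tau)-4n\ =\ \tau+\varepsilon(4n+\tau)\ \le\ (1+9\varepsilon)\tau .$$
A PTAS on our instances would thus give a PTAS for Vertex Cover on cubic graphs. By the Fact, this implies P = NP. ∎

## 3. Complements

### Every window length

**Proposition 2.** *For every fixed $\Delta\ge2$, Theorem 1 holds for $\Delta$-TVC, with lifetime $4\Delta+1$ in place of 9.*

*Proof.* Repeat Section 2 with the times $1,\dots,4\Delta+1$. Replace the odd times by the five times congruent to $1$ modulo $\Delta$, and the even times by the four multiples of $\Delta$. The proof uses only two further properties of these times, and both still hold. Every window contains a time of each kind. After deleting a time of the first kind, the remaining times split into four disjoint windows. ∎

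### Four vertices is optimal

**Proposition 3.** *2-TVC is solvable in polynomial time if every snapshot component has at most three vertices.*

*Proof.* A *piece* is a pair $(D,t)$, where $D$ is a component of $G_t$ with at least one edge. Call two pieces *adjacent* if their times are consecutive and their components share an edge.

Since $D$ has at most three vertices, any two of its edges meet. So the edges of $D$ that are active at time $t+1$ all lie in one component of $G_{t+1}$. The same holds for time $t-1$. Each piece therefore has at most one later neighbour and at most one earlier neighbour, and the pieces form disjoint paths.

Selecting an isolated vertex of a snapshot is useless. It thus suffices to choose, for each piece $(D,t)$, which of the at most eight subsets of $V(D)$ to select at time $t$. The requirement that a given edge be covered in a given window involves one piece or two adjacent pieces.

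Scan each path in order of time. For each choice at the current piece, store the minimum cost so far, subject to all requirements that involve only scanned pieces. This table can be computed from the preceding one in a constant number of operations. Backtracking from the last table of each path gives an optimal solution. ∎

### Lifetime two

The count in Claim 2 also applies directly to the original instances of [1], where it replaces both stages of their analysis. The construction below is theirs, described vertex by vertex.

**Proposition 4 (implicit in [1]).** *Theorem A holds for temporal graphs of lifetime 2.*

*Proof.* Replace each vertex $v$ of the cubic graph $H$ by a copy $\Psi_v$ of $\Psi$. Reattach the three edges at $v$, again called links, to the three different leaves of $\Psi_v$. At time 1, activate all edges of the trees $\Psi_v$. At time 2, activate the links and the tree edges that meet them. The maximum degree is 3, and every snapshot component is $\Psi$, $P_4$ or $P_1$.

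Let $C$ be a minimum vertex cover of $H$. For $v\notin C$, select the three neighbours of the centre of $\Psi_v$ at time 1. For $v\in C$, select the centre at time 1 and the three leaves at time 2. This is a solution of size $3n+\tau$.

Conversely, given a solution $S$, let $A_v$ be the set of vertices of $\Psi_v$ that $S$ selects at some time. Since all links are covered,
$$C=\{v: A_v\text{ contains a leaf of }\Psi_v\}$$
is a vertex cover of $H$. After deleting any one leaf, $\Psi_v$ still contains three disjoint edges, each of which meets $A_v$. Hence $|S|\ge 3n+|C|$. As $n\le2\tau$, a $(1+\varepsilon)$-approximate solution gives $|C|\le(1+7\varepsilon)\tau$, and the Fact applies. ∎
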